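\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\He}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rank}{rank}

\title[Rank-essential classes and Lipschitz homotopy groups]
{Rank-essential homotopy classes and higher Lipschitz homotopy groups of Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C17; Secondary 55Q40, 55Q20, 55P20}

\begin{document}

\begin{abstract}
We prove that a Lipschitz mapping $\Sp^m\to\Sp^n$ has a Lipschitz extension
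$\B^{m+1}\to\R^{n+1}$ with derivative of rank at most $n$ a.e.\ if and only if it is
null-homotopic in the suspension of $K(\Z,n-1)$. This characterizes the rank-essential
homotopy groups of spheres. In particular, $\pi_m(\Sp^2)$ is rank-essential for every
$m\ge2$. We also prove that the Lipschitz homotopy group $\pi_m^{\Lip}(\He_n)$ of the
Heisenberg group is uncountable whenever $n\ge2$ and $m\ge2n-1$. It follows that for
$n=2,3$ this group is nontrivial precisely when $m\ge n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two related extension problems for Lipschitz mappings defined on
spheres. In the first the extension is required to have a derivative of low rank, and in
the second it takes values in the Heisenberg group. We reduce the first problem completely
to classical homotopy theory, and we show that the second has obstructions in all
dimensions beyond the stable range.

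Let $\He_n$ denote the Heisenberg group of topological dimension $2n+1$ with its
Carnot-Carath\'eodory metric. It is contractible, but its Lipschitz homotopy groups
$\pi_m^{\Lip}(\He_n)$, introduced in \cite{DHLT} and defined by means of Lipschitz
mappings and Lipschitz homotopies, need not vanish. They do vanish for $m<n$,
\cite{WY1}, and for $n=1<m$, \cite{WY2}. To our knowledge, nontriviality has been
established in three cases: for $m=n$ by Balogh and F\"assler \cite{BF}, for $m=2n-1$
with $n$ even by Haj\l{}asz, Schikorra and Tyson \cite{HST}, and for $m=n+1\ge3$ by
Haj\l{}asz \cite{H}. See \cite{HMS} for H\"older analogues. The approach of \cite{HST}
rests on the following notion.

\begin{definition}
A Lipschitz mapping $f:\Sp^m\to\Sp^n$ has \emph{property} (R) if it has no Lipschitz
extension $F:\B^{m+1}\to\R^{n+1}$ with $\rank dF\le n$ a.e. The group $\pi_m(\Sp^n)$ is
\emph{rank-essential} if some smooth mapping $\Sp^m\to\Sp^n$ has property (R).
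\end{definition}

If $\pi_m(\Sp^n)$ is rank-essential, then $\pi_m^{\Lip}(\He_n)\ne\{0\}$. The main theorem
of \cite{HST}, proved with differential forms, states that the infinite groups
$\pi_n(\Sp^n)$ and $\pi_{4n-1}(\Sp^{2n})$ are rank-essential, and that paper asks whether
there are any others. In the opposite direction, Wenger and Young \cite{WY2} adapted a
construction of Kaufman \cite{K} to show that property (R) fails when $m>n$ and all
Hopf-Hilton invariants of $f$ vanish. This is always the case for $n<m<2n-1$.

Our first result gives a necessary and sufficient condition. We build the
Eilenberg-MacLane space $K(\Z,n-1)$ by attaching cells of dimension at least $n+1$ to
$\Sp^{n-1}$, so its suspension $\Sigma K(\Z,n-1)$ contains $\Sp^n$. By $\iota_1,\iota_2$
we denote the generators of $\pi_n$ of the two summands of $K(\Z,n)\vee K(\Z,n)$.

\begin{theorem}\label{main1}
Let $m\ge n\ge2$ and let $f:\Sp^m\to\Sp^n$ be Lipschitz. The following conditions are
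equivalent.
\begin{enumerate}
\item[(a)] $f$ has a Lipschitz extension $F:\B^{m+1}\to\R^{n+1}$ with $\rank dF\le n$ a.e.
\item[(b)] $f$ is null-homotopic in $\Sigma K(\Z,n-1)$.
\item[(c)] $(\iota_1+\iota_2)\circ f$ is null-homotopic in $K(\Z,n)\vee K(\Z,n)$.
\end{enumerate}
Hence $\pi_m(\Sp^n)$ is rank-essential if and only if the homomorphism
$\pi_m(\Sp^n)\to\pi_m(\Sigma K(\Z,n-1))$ is nonzero.
\end{theorem}

\begin{corollary}\label{cor2}
Every homotopically nontrivial Lipschitz mapping $\Sp^m\to\Sp^2$ has property {\rm (R)},
and $\pi_m(\Sp^2)$ is rank-essential for all $m\ge2$.
\end{corollary}

\begin{proof}
We have $\Sigma K(\Z,1)=\Sp^2$, and $\pi_m(\Sp^2)\ne\{0\}$ for all $m\ge2$, see
\cite{IMW}.
\end{proof}

For $m\ge4$ the groups in Corollary~\ref{cor2} are finite, so the question from
\cite{HST} has a positive answer. On the other hand, no finite group is rank-essential in
the metastable range.

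\begin{corollary}\label{meta}
If $n<m\le3n-3$, then a Lipschitz mapping $f:\Sp^m\to\Sp^n$ has property {\rm (R)} if and
only if $m=2n-1$ and the Hopf invariant of $f$ is nonzero.
\end{corollary}

Our second result does not depend on the homotopy groups of spheres at all.

\begin{theorem}\label{main2}
If $n\ge2$ and $m\ge2n-1$, then $\pi_m^{\Lip}(\He_n)$ is uncountable.
\end{theorem}

Together with \cite{BF,H,WY1} this shows that for $n=2$ and $n=3$ we have
$\pi_m^{\Lip}(\He_n)\ne\{0\}$ if and only if $m\ge n$. For $n\ge4$ the only undecided
dimensions are
\begin{equation}\label{gap}
n+2\le m\le 2n-2 .
\end{equation}
Haj\l{}asz \cite{H} conjectured that $\pi_m(\Sp^n)\ne\{0\}$ implies
$\pi_m^{\Lip}(\He_n)\ne\{0\}$, and this is now verified outside of \eqref{gap}. Wenger and
Young \cite{WY2} asked whether the groups in the range \eqref{gap} vanish. We do not
answer that question.

The earlier nontrivial classes all factor through one embedded sphere. It was asked in
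\cite{DHLT} whether such an embedding is injective on homotopy groups, and counterexamples
were found in \cite{WY2}. We determine the kernel for $n\ne3$. Let $Q$ be obtained from
$\Sp^{n-1}$ by attaching cells of dimension at least $n+2$ so as to kill the homotopy
groups in all dimensions greater than $n$.

\begin{theorem}\label{kernel}
Let $\phi:\Sp^n\to\He_n$ be a bi-Lipschitz embedding, let $m\ge n$, and let
$\phi_*:\pi_m(\Sp^n)\to\pi_m^{\Lip}(\He_n)$ be the induced homomorphism. If $n=2$, then
$\phi_*$ is injective. If $n\ge4$, then its kernel equals the kernel of
$\pi_m(\Sp^n)\to\pi_m(\Sigma Q)$.
\end{theorem}

All our obstructions come from one observation. A mapping of low rank produces integer
cocycles on its domain, and cocycles associated with distant parts of the target have
disjoint supports. They therefore define a mapping into a \emph{wedge} of
Eilenberg-MacLane spaces. Unlike the product, the wedge has many higher homotopy groups.
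This is a relative of Hopf's description of his invariant as the linking number of two
fibers; compare also \cite{GHP}. In the Heisenberg group we use in addition the
Hausdorff measure argument of Gromov \cite[3.1.A]{G}, which was applied to Lipschitz
homotopy groups in \cite{H}. Our extensions are based on the construction of Kaufman,
Wenger and Young, which we carry over from balls to suspensions of cell complexes. The
mappings in Theorem~\ref{main2} involve Whitehead products and infinite sums of shrinking
spheres, a combination that goes back to Barratt and Milnor \cite{BM}.

Section~\ref{heis} contains what we need about the Heisenberg groups, and
Section~\ref{top} contains the homotopy theory. The extension results are proved in
Section~\ref{ext}. In Section~\ref{pf1} we prove Theorems~\ref{main1} and~\ref{kernel}
and Corollary~\ref{meta}, and in Section~\ref{pf2} we prove Theorem~\ref{main2}. A reader
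interested only in Theorem~\ref{main1} can omit Sections~\ref{heis} and~\ref{pf2}.

Throughout, $n\ge2$ and $I=[0,1]$. A \emph{polyhedron} is a finite simplicial complex
$\cC$ in a Euclidean space, and $\cC^{(j)}$ is its $j$-skeleton. We identify balls, cubes
and simplices by bi-Lipschitz homeomorphisms.

\section{The Heisenberg groups}\label{heis}

We write $\He_n=\mathbb C^n\times\R$, with the product
$$
(z,t)*(z',t')=\Big(z+z',\,t+t'+2\operatorname{Im}\sum_j z_j\overline{z_j'}\Big).
$$
The horizontal distribution is the kernel of $dt+2\sum_j(x_j\,dy_j-y_j\,dx_j)$, where
$z=x+iy$, and $d$ is the Carnot-Carath\'eodory metric. On compact sets
$d(p,q)\le C|p-q|^{1/2}$. Left translations and unitary rotations of the variable $z$ are
isometries, and $\delta_r(z,t)=(rz,r^2t)$ multiplies distances by $r$. Compositions of
these mappings will be called \emph{similarities}. The Lebesgue measure is invariant under
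left and right translations and under inversion, and a ball of radius $r$ has measure
$cr^{2n+2}$. We will use three known facts.

\begin{enumerate}
\item[(H1)] If $1\le j\le n$, then every Lipschitz mapping $f:\partial I^j\to\He_n$ has an
extension to $I^j$ with Lipschitz constant at most $C(n)\Lip f$, \cite{G,WY1}.
\item[(H2)] If $j>n$ and $f:I^j\to\He_n$ is Lipschitz, then $\mathcal H^j(f(I^j))=0$,
\cite{AK,M}.
\item[(H3)] If $f:I^n\to\He_n$ is Lipschitz, then for a.e.\ $x$ the mappings
$v\mapsto\delta_{1/r}(f(x)^{-1}*f(x+rv))$ converge locally uniformly, as $r\to0$, to
$v\mapsto(Dv,0)$, where $D$ is linear and $D(\R^n)\subset\mathbb C^n$ is isotropic,
\cite{P}.
\end{enumerate}

The next lemma is Gromov's argument \cite[3.1.A]{G}.

\begin{lemma}\label{avoid}
Let $\Lambda\subset\He_n$ be a Lipschitz image of $\Sp^n$ and let $E\subset\He_n$ be a
Lipschitz image of a polyhedron of dimension at most $n+2$. Then
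$(g*\Lambda)\cap E=\emptyset$ for a.e.\ $g\in\He_n$.
\end{lemma}

\begin{proof}
For $r\le1$ the $r$-neighborhood $\Lambda*B(0,r)$ of $\Lambda$ is covered by $Cr^{-n}$
balls of radius $2r$, so it has measure at most $Cr^{n+2}$. If $g*\Lambda$ meets $B(p,r)$,
then $g^{-1}\in\Lambda*B(0,r)*p^{-1}$. Thus the set of such $g$ has measure at most
$Cr^{n+2}$. By (H2), $E$ can be covered by balls whose radii have arbitrarily small sum
$\sum r_i^{n+2}$.
\end{proof}

\begin{proposition}\label{link}
Let $\phi:\Sp^n\to\He_n$ be a bi-Lipschitz embedding, let $U$ be an open set that meets
$\phi(\Sp^n)$, and let $E$ be as in Lemma~\ref{avoid}. Then there are a compact set
$\Lambda\subset U$, disjoint from $E\cup\phi(\Sp^n)$, and a continuous mapping
$\rho:\He_n\setminus\Lambda\to\Sp^n$ such that $\rho$ equals the base point outside a
compact subset of $U$ and $\rho\circ\phi$ has degree $1$.
\end{proposition}

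\begin{proof}
For $c\in\R$ consider the mapping
\begin{equation}\label{sphere}
\R\times\R^n\supset\Sp^n\ni(x_0,x)\longmapsto
\Big((1+ix_0)x,\ c-2x_0+\tfrac23x_0^3\Big).
\end{equation}
It is a smooth embedding. It is horizontal, because $y=x_0x$ gives
$\sum(x_j\,dy_j-y_j\,dx_j)=(1-x_0^2)\,dx_0$. Hence it is bi-Lipschitz into $\He_n$. Denote
its image by $\Lambda_c$ and let $V=\{y=0,\ t=0\}$. The sphere $\Lambda_c$ meets $V$ only
for $c=0$ and $c=\pm4/3$. As $c$ grows from $1$ to $\infty$, it crosses $V$ once,
transversally, at the pole $x_0=1$. Therefore $\Lambda_1$ and $V\cup\{\infty\}$ have
linking number $\pm1$ in $\Sp^{2n+1}=\He_n\cup\{\infty\}$.

The complement $\Sp^{2n+1}\setminus\Lambda_1$ is simply connected, since $\Lambda_1$ has
codimension at least $3$, and it has the homology of $\Sp^n$. Thus there is a homotopy
equivalence $\rho_0:\Sp^{2n+1}\setminus\Lambda_1\to\Sp^n$. We may assume that $\rho_0$
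equals the base point outside a ball $B(0,R)\supset\Lambda_1$. Its restriction to
$V\cup\{\infty\}$ has degree $\pm1$.

Apply (H3), in local coordinates, at a point $x\in\phi^{-1}(U)$. Since $\phi$ is
bi-Lipschitz, $D$ is injective, and a unitary rotation takes its image to $\R^n$. Hence
there are similarities $s_r$ of ratio $r$, with $s_r(0)=\phi(x)$, such that
$s_r^{-1}(\phi(x+rv))$ converges locally uniformly to a linear isomorphism $D':\R^n\to V$.
Also by the bi-Lipschitz condition, there is $R'$ such that for small $r$ the mappings
$s_r^{-1}\circ\phi$ and $x+rv\mapsto D'v$ take values in $B(0,R)$ only at points $x+rv$
with $|v|<R'$. Put $\Lambda=s_r(\Lambda_1)$ and $\rho=\rho_0\circ s_r^{-1}$. For small $r$
the sphere $\Lambda$ misses $\phi(\Sp^n)$, and $\rho\circ\phi$ is uniformly close to the
mapping that equals $\rho_0(D'v)$ at $x+rv$, $|v|<R'$, and is constant elsewhere. So it
has degree $\pm1$, and we can correct the sign by a reflection.

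These properties persist if we translate $\Lambda$ and $\rho$ by an element close to the
identity. By Lemma~\ref{avoid} we can do so in such a way that $\Lambda$ misses $E$.
\end{proof}

\section{Wedges of Eilenberg-MacLane spaces}\label{top}

In this section spaces are pointed and have the homotopy type of CW complexes. General
references are \cite{Hat,W}. The first lemma is essentially due to Ganea \cite{Ga}.

\begin{lemma}\label{pinch}
Let $P$ be an $(n-1)$-connected CW complex, let $\iota\in\pi_n(P)$, and let
$\iota_1,\iota_2\in\pi_n(P\vee P)$ be its two copies. Let $e:\Sp^n\to\Sigma\Omega P$ be the
suspension of the adjoint $\Sp^{n-1}\to\Omega P$ of $\iota$. Then for $f\in\pi_m(\Sp^n)$
we have $e\circ f=0$ if and only if $(\iota_1+\iota_2)\circ f=0$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the space of paths in $P$ that begin or end at the base point. Taking
the two endpoints defines a fibration $p:\mathcal E\to P\vee P$ with fiber $\Omega P$. The
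space $\mathcal E$ is the union of two contractible path spaces that intersect in
$\Omega P$. Hence the inclusion of the fiber is null-homotopic, and $p$ is injective on
homotopy groups. For the same reason we obtain a weak equivalence
$c:\Sigma\Omega P\to\mathcal E$ by sending $[\omega,s]$ to $\omega|_{[0,2s]}$ for
$s\le1/2$ and to $\omega|_{[2s-1,1]}$ for $s\ge1/2$. It remains to observe that
$p\circ c\circ e=\iota_1+\iota_2$.
\end{proof}

We will apply this to $P=K(\Z,n)$, where $\Omega P\simeq K(\Z,n-1)$. For $n\ge4$ we will
also apply it to the space $P_n$ obtained from $\Sp^n$ by killing the homotopy groups in
dimensions greater than $n+1$. Since the suspension
$\pi_n(\Sp^{n-1})\to\pi_{n+1}(\Sp^n)=\Z_2$ is an isomorphism for $n\ge4$, we then have
$\Omega P_n\simeq Q$. In both cases $e$ becomes the inclusion of $\Sp^n$.

\begin{lemma}\label{wedge}
Let $\theta_a:\Sigma Y_a\to K_a$, $a=1,\ldots,k$, $k\ge2$, be mappings between simply
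connected spaces, with adjoints $\hat\theta_a:Y_a\to\Omega K_a$. If
\begin{equation}\label{smash}
\Sigma\hat\theta_1\wedge\cdots\wedge\hat\theta_k:
\Sigma Y_1\wedge\cdots\wedge Y_k\to\Sigma\Omega K_1\wedge\cdots\wedge\Omega K_k
\end{equation}
is nonzero on $\pi_m$, then so is
$\bigvee\theta_a:\bigvee\Sigma Y_a\to\bigvee K_a$.
\end{lemma}

\begin{proof}
By Ganea's theorem \cite{Ga}, the homotopy fiber of $A\vee B\to A\times B$ is naturally
equivalent to $J=\Sigma\Omega A\wedge\Omega B$, and
$\Omega(A\vee B)\simeq\Omega A\times\Omega B\times\Omega J$. Thus
$\pi_m(J)\to\pi_m(A\vee B)$ is injective. Since $J$ is a suspension, it also follows that
the natural mapping $J\to\Sigma\Omega J\to\Sigma\Omega(A\vee B)$ has a left homotopy
inverse. Applying the second fact $k-2$ times and then the first, we get injections
\begin{align*}
\pi_m(\Sigma\Omega A_1\wedge\cdots\wedge\Omega A_k)
&\to\pi_m\big(\Sigma\Omega A_1\wedge\Omega(A_2\vee\cdots\vee A_k)\big)\\
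&\to\pi_m(A_1\vee\cdots\vee A_k)
\end{align*}
that are natural in $A_1,\ldots,A_k$. Compare these for $A_a=\Sigma Y_a$ and $A_a=K_a$,
and note that $\hat\theta_a$ factors as $Y_a\to\Omega\Sigma Y_a\to\Omega K_a$.
\end{proof}

Fix a CW model of $K(\Z_2,n)$ whose $n$-skeleton is $\Sp^n$ and whose skeleta are finite.
We will use mappings $\theta:\Sigma Y\to K$ of two types.

\begin{enumerate}
\item[(I)] $Y=\Sp^{n-1}$, $K=K(\Z,n)$, and $\theta$ generates $\pi_n(K)$.
\item[(II)] $n\ge3$, $Y\supset\Sp^n$ is a finite skeleton of $K(\Z_2,n)$, with $Y=\Sp^n$
if $n=3$. Here $K=K(\Z_2,n+1)$, and $\theta$ is adjoint to the inclusion
$Y\to K(\Z_2,n)\simeq\Omega K$.
\end{enumerate}
In type (II), $\theta$ corresponds to the only class in $H^{n+1}(\Sigma Y;\Z_2)$ that is
nonzero on $\Sp^{n+1}$.

\begin{proposition}\label{alldeg}
For every $m\ge2n-1$ there are $k\ge2$ and mappings $\theta_a:\Sigma Y_a\to K_a$,
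$a=1,\ldots,k$, each of type {\rm (I)} or {\rm (II)}, such that $\bigvee\theta_a$ is
nonzero on $\pi_m$.
\end{proposition}

\begin{proof}
Write $m=k(n-1)+r$ with $k\ge2$ and $1\le r\le n-1$. We verify the hypothesis of
Lemma~\ref{wedge}.

If $r=1$, take all $\theta_a$ of type (I). If $r=2$, then $n\ge3$, and we take $\theta_1$
of type (II) with $Y_1=\Sp^n$ and the others of type (I). In both cases the domain of
\eqref{smash} is $\Sp^m$, and \eqref{smash} is nonzero on $H_m(\,\cdot\,;\Z_2)$ by the
K\"unneth formula.

If $r\ge3$, then $n\ge4$. Write $K=K(\Z_2,n)$. Take $\theta_1,\theta_2$ of type (II), with
$Y_1=Y_2$ the $m$-skeleton of $K$, and the others of type (I). Put $l=(k-2)(n-1)$ and
$$
M=K\wedge\Sp^l,\qquad M'=K\wedge K(\Z,n-1)^{\wedge(k-2)}.
$$
By cellular approximation it suffices to show that
$\pi_m(\Sigma K\wedge M)\to\pi_m(\Sigma K\wedge M')$ is nonzero. Suspensions and the
mappings $\Sigma K(\Z_2,j)\to K(\Z_2,j+1)$ define a homomorphism
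\begin{equation}\label{stab}
\pi_m(\Sigma K\wedge M)\to\varinjlim_j\pi_{m-n-1+j}\big(K(\Z_2,j)\wedge M\big)
=\widetilde H_{m-n-1}(M;\Z_2),
\end{equation}
which is natural in $M$, see \cite[Section~4.F]{Hat}. The mapping
$\Sigma K(\Z_2,j)\to K(\Z_2,j+1)$ is $(2j+1)$-connected and $M$ is $(n+l-1)$-connected.
Hence, by the Freudenthal theorem, \eqref{stab} is surjective for $m\le3n+l$. This
condition holds, because $m=2n+1+l+(r-3)$ and $r-3\le n-4$.

The last group in \eqref{stab} is $H_{n+r-3}(K;\Z_2)$. It is nonzero, since $Sq^i$ does
not annihilate the fundamental class of $K$ for $0\le i\le n$. Finally, $M\to M'$ is
injective on homology with coefficients in $\Z_2$. Naturality of \eqref{stab} completes
the proof.
\end{proof}

\section{Self-similar extensions of low-rank mappings}\label{ext}

Let $X$ be either $\R^{n+1}$ or $\He_n$. A mapping $G$ of a polyhedron into $\R^{n+1}$ is
\emph{admissible} if it is Lipschitz and its restriction to each simplex has derivative of
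rank at most $n$ a.e. A mapping into $\He_n$ is admissible if it is Lipschitz.

\begin{lemma}\label{rank}
Let $G:\Delta\to\R^{n+1}$ be a Lipschitz mapping of a simplex with $\rank dG\le n$ a.e.,
or more generally an admissible mapping of a polyhedron. Then $G\circ g$ is admissible for
every Lipschitz mapping $g$ of a polyhedron into the domain of $G$.
\end{lemma}

\begin{proof}
We may assume that the domain of $g$ is a simplex. In the first case, let $0$ be an
interior point of $\Delta$. By Fubini's theorem there are vectors $v_j\to0$ such that
$g_j=(1-1/j)g+v_j$ takes values in $\Delta$ and sends almost every point to a point where
$dG$ exists and has rank at most $n$. The minors of order $n+1$ of $d(G\circ g_j)$ then
vanish a.e. Minors are weakly continuous under uniform convergence with bounded Lipschitz
constants, so those of $d(G\circ g)$ vanish too.

In the general case let $\pi_\Delta$ be the nearest point projection onto a simplex
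$\Delta$ of the polyhedron. The mappings $G\circ g$ and $G\circ\pi_\Delta\circ g$ agree on
$g^{-1}(\Delta)$, and so do their derivatives a.e.\ in this set.
\end{proof}

It will be convenient to treat a whole family of mappings as one mapping. Given points
$o_w\in X$ and numbers $c_w>0$, indexed by a set $W$, let
\begin{equation}\label{prod}
\bX=\Big\{(x_w)\in X^W:\ \sup_w c_w\,d(x_w,o_w)<\infty\Big\}.
\end{equation}
This is a complete metric space with the metric $\sup_wc_w\,d(x_w,y_w)$, and $X$ itself is
a special case. A mapping into $\bX$ is admissible if it is Lipschitz and all its
components are admissible.

By Lemma~\ref{rank} the admissible singular simplices in $\bX$ form a simplicial set. It
is a Kan complex, because a simplex has a Lipschitz retraction onto each of its horns. Let
$L(\bX)$ be its geometric realization. An admissible mapping $\cC\to\bX$ determines a
continuous mapping $\cC\to L(\bX)$. By the standard theory of Kan complexes
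\cite[\S16]{May}, every continuous mapping $\cC\to L(\bX)$ is homotopic to one of this
form, and the homotopy can be taken relative to any subcomplex on which the mapping
already has this form. Up to homotopy, this correspondence is compatible with subdivision
and with precomposition by Lipschitz mappings, as one sees from simplicial approximation.

Thus an admissible mapping on a subcomplex has an admissible extension if and only if it
has a continuous extension as a mapping into $L(\bX)$. In particular,
$\pi_m(L(\He_n))=\pi_m^{\Lip}(\He_n)$. The space $L(\bX)$ is simply connected: we can join
points and fill loops componentwise, using (H1) if $X=\He_n$, and Lipschitz discs are
admissible since $n\ge2$. We can therefore disregard base points.

\begin{definition}
Let $q\ge3$. A \emph{system of order $q$} on $\bX$ is a family of $\lambda$-Lipschitz
mappings $s_1,\ldots,s_N:\bX\to\bX$ that take admissible mappings to admissible mappings
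and satisfy
$$
1\le N\le\lfloor1/(2\lambda)\rfloor^q .
$$
For a connected CW complex $Y$ we write the group $\Gamma(Y)=[\Sigma Y,L(\bX)]$ additively,
although it need not be abelian, and for $u\in\Gamma(Y)$ we put
$$
Tu=s_1\circ u+\cdots+s_N\circ u .
$$
\end{definition}

The next lemma is an abstract form of the construction in \cite{K,WY2}.

\begin{lemma}\label{kauf}
For a system of order $q$ and $p\ge q$, the endomorphism $1-T$ is injective on
$\pi_{p-1}(L(\bX))$ and surjective on $\pi_p(L(\bX))$.
\end{lemma}

\begin{proof}
The interior of $I^p$ contains $N$ disjoint closed cubes $I_i$ of side $\lambda$. Let
$\sigma_i:I^p\to I_i$ be the homotheties and let
$D=I^p\setminus\bigcup_i\operatorname{int}I_i$. We claim that an admissible mapping
$h:D\to\bX$ with
\begin{equation}\label{compat}
h\circ\sigma_i=s_i\circ h\quad\text{on }\partial I^p,\qquad i=1,\ldots,N,
\end{equation}
has an admissible extension $F:I^p\to\bX$ such that $F\circ\sigma_i=s_i\circ F$.

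Let $D_1=D$ and $D_{j+1}=D\cup\bigcup_i\sigma_i(D_j)$. Put $F=h$ on $D$, and inductively
$F=s_i\circ F\circ\sigma_i^{-1}$ on $\sigma_i(D_j)$. If $F$ is $(\Lip h)$-Lipschitz on
$D_j$, then it is so on $D$ and on each $\sigma_i(D_j)$. A segment that leaves $I_i$ meets
$\partial I_i\subset D\cap\sigma_i(D_j)$, so the same bound holds on $D_{j+1}$. Since
$N\lambda^p<1$, the set $\bigcup_jD_j$ has full measure. Hence $F$ extends by continuity
to $I^p$, and the extension is admissible. This proves the claim.

Suppose that $f:\partial I^p\to\bX$ is admissible and $[f]=T[f]$. By the homotopy addition
theorem, the mappings $f$ on $\partial I^p$ and $s_i\circ f\circ\sigma_i^{-1}$ on
$\partial I_i$ have a common admissible extension $h$ to $D$. The claim shows that
$[f]=0$.

Now let $y\in\pi_p(L(\bX))$ and $x_0\in\bX$. Represent $y$ by an admissible mapping
$h:I^p\to\bX$ that equals $x_0$ on $\partial I^p$ and $s_i(x_0)$ on $I_i$. Then $h|_D$
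satisfies \eqref{compat}. The resulting mapping $F$ is obtained from $h$ by inserting the
spheres $s_i\circ F$ in the cubes $I_i$, so $[F]=y+T[F]$.
\end{proof}

\begin{proposition}\label{fixed}
Consider a system of order $q$. Let $Y$ be obtained from a connected CW complex $Y_0$ by
attaching finitely many cells of dimension at least $q-1$. If $\psi\in\Gamma(Y)$ and
$u_0\in\Gamma(Y_0)$ satisfy $u_0=\psi|_{\Sigma Y_0}+Tu_0$, then $u_0$ is the restriction
of an element $u\in\Gamma(Y)$ such that $u=\psi+Tu$.
\end{proposition}

\begin{proof}
We may assume that there is one cell, of dimension $p-1$, where $p\ge q$. Write
$L=L(\bX)$. The attaching map gives a fiber sequence of spaces of based mappings
$$
\operatorname{Map}(Y,L)\to\operatorname{Map}(Y_0,L)\to\operatorname{Map}(\Sp^{p-2},L),
$$
and hence an exact sequence of groups
$$
\pi_p(L)\xrightarrow{\ b\ }\Gamma(Y)\longrightarrow\Gamma(Y_0)
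\xrightarrow{\ a\ }\pi_{p-1}(L).
$$
The image of $b$ is central, because $b$ is the boundary map from $\pi_2$ of the base to
$\pi_1$ of the fiber. All three homomorphisms commute with each $s_i$, and hence with $T$.

Applying $a$ to the equation for $u_0$ we get $a(u_0)=Ta(u_0)$. By Lemma~\ref{kauf},
$a(u_0)=0$, so $u_0$ is the restriction of some $u'\in\Gamma(Y)$. The elements $\psi+Tu'$
and $u'$ have the same restriction, so $\psi+Tu'=u'+b(y)$ for some $y\in\pi_p(L)$. By
Lemma~\ref{kauf} there is $x$ with $x=y+Tx$. For $u=u'+b(x)$, centrality gives
$$
\psi+Tu=\psi+Tu'+b(Tx)=u'+b(y+Tx)=u.\qedhere
$$
\end{proof}

\begin{proposition}\label{susp}
Let $q=n+2$ if $X=\R^{n+1}$, and $q=n+3$ if $X=\He_n$. Let $Y$ be obtained from
$\Sp^{n-1}$ by attaching finitely many cells of dimension at least $q-1$. Then every
Lipschitz mapping $\alpha:\Sp^n\to X$, regarded as a mapping into $L(X)$, extends
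continuously to $\Sigma Y$.
\end{proposition}

\begin{proof}
Identify $\Sp^n$ with $\partial I^{n+1}$. We first recall how Wenger and Young \cite{WY2}
split $\alpha$ into small spheres. For a positive integer $k$ define an
$(n+1)$-dimensional disc $\mathcal D$ by
$$
\mathcal D=[0,k]^{n+1}\qquad\text{or}\qquad
\mathcal D=\big(\partial[0,k]^{n+1}\times[0,k^2]\big)\cup\big([0,k]^{n+1}\times\{0\}\big),
$$
according as $X=\R^{n+1}$ or $X=\He_n$. It consists of $N\le Ck^{q-1}$ unit cubes, where
$C$ denotes constants that depend only on $n$. Let $J$ be its $n$-skeleton. There is a
mapping $\bar\alpha:J\to X$ that equals $\alpha(\cdot/k)$ on
$\partial\mathcal D\cong\partial[0,k]^{n+1}$ and has Lipschitz constant at most
$C\Lip\alpha/k$ on each cell.

For $X=\R^{n+1}$ this follows from the McShane extension theorem. For $X=\He_n$ we may
assume, after a translation, that $0$ lies in the image of $\alpha$. Send the vertices
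$(v,0)$ to $0$, and the vertices $(v,j)$, $j\ge1$, to $\delta_{j/k^2}(\alpha(v/k))$. By
homogeneity,
$$
d(\delta_sp,\delta_tp)\le C|s-t|^{1/2}d(0,p)\qquad\text{for }s,t\in[0,1],
$$
so adjacent vertices have images at distance at most $C\Lip\alpha/k$. Now extend over the
remaining cells of $J$, one dimension at a time, using (H1).

Restricting $\bar\alpha$ to the oriented boundaries of the unit cubes we obtain
$\alpha_1,\ldots,\alpha_N:\partial I^{n+1}\to X$ with
$\Lip\alpha_i\le\lambda\Lip\alpha$, where $\lambda=C/k$. Fix $k$ so large that
$N\le\lfloor1/(2\lambda)\rfloor^q$.

Let $W$ be the set of finite words in the letters $1,\ldots,N$. Define
$\alpha_\emptyset=\alpha$ and $\alpha_{wi}=(\alpha_w)_i$, so that
$\Lip\alpha_w\le\lambda^{|w|}\Lip\alpha$. Form the space \eqref{prod} with
$c_w=\lambda^{-|w|}$ and $o_w=\alpha_w(0)$. The shifts
$$
(s_ix)_w=x_{wi}
$$
map $\bX$ into itself, since $d(o_{wi},o_w)=O(\lambda^{|w|})$, and they are
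$\lambda$-Lipschitz. They form a system of order $q$.

The mapping $(\bar\alpha_w)_{w\in W}:J\to\bX$ is Lipschitz, and it is admissible because
$\dim J=n$. On $\partial\mathcal D$ it is $\boldsymbol\alpha=(\alpha_w)_{w\in W}$, and on
the boundary of the $i$th cube it is $s_i\circ\boldsymbol\alpha$. In $\pi_n(J)=H_n(J)$ the
sphere $\partial\mathcal D$ is the sum of the boundaries of the cubes. Hence
$[\boldsymbol\alpha]=T[\boldsymbol\alpha]$. By Proposition~\ref{fixed} with $\psi=0$ and
$Y_0=\Sp^{n-1}$, the mapping $\boldsymbol\alpha$ extends to $\Sigma Y\to L(\bX)$. It
remains to project onto the component $w=\emptyset$.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and~\ref{kernel}}\label{pf1}

\begin{proof}[Proof of Theorem~\ref{main1}]
Conditions (b) and (c) are equivalent by Lemma~\ref{pinch}.

Assume (b). Then $f$ is null-homotopic in $\Sigma Y$ for some finite subcomplex $Y$ with
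$\Sp^{n-1}\subset Y\subset K(\Z,n-1)$. By Proposition~\ref{susp} the inclusion
$\Sp^n\subset\R^{n+1}$ extends to a mapping $\Sigma Y\to L(\R^{n+1})$. Hence $f$ is
null-homotopic in $L(\R^{n+1})$, which is (a).

Assume (a). Let $K=K(\Z,n)$ and let $\iota:\Sp^n\to K$ be the generator. Put
$A_1=\{x_1\ge1/4\}$ and $A_2=\{x_1\le-1/4\}$. Choose a triangulation $\cC$ of $\B^{m+1}$
so fine that no simplex meets both $F^{-1}(A_1)$ and $F^{-1}(A_2)$. Let $\cC_a$ be the
subcomplex of simplices that miss $F^{-1}(A_a)$. Then $\cC=\cC_1\cup\cC_2$.

By Lemma~\ref{rank} and the area formula, $F(\cC^{(n+1)})$ has measure zero. Choose a
point $p_a$ outside this set and in the interior of $A_a\cap\B^{n+1}$. The radial
projection $x\mapsto(x-p_a)/|x-p_a|$ sends the complement of $A_a$ into a hemisphere.
Collapsing that hemisphere to the base point we obtain a mapping
$\rho_a:\R^{n+1}\setminus\{p_a\}\to\Sp^n$ that is constant outside $A_a$ and has degree
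$1$ on $\Sp^n$.

The mapping $\iota\circ\rho_a\circ F$ is defined on the subcomplex
$\cC^{(n+1)}\cup\partial\B^{m+1}\cup\cC_a$ and equals the base point on $\cC_a$. Since
$\pi_j(K)=0$ for $j>n$, it extends from this subcomplex to a continuous mapping
$\vartheta_a:\cC\to K$. At each point at least one of $\vartheta_1,\vartheta_2$ equals the
base point, so we have a mapping
$$
(\vartheta_1,\vartheta_2):\B^{m+1}\to K\vee K .
$$
Its boundary values are $(\iota\circ\rho_1,\iota\circ\rho_2)\circ f$. As
$\pi_n(K\vee K)=\Z\oplus\Z$, the mapping $(\iota\circ\rho_1,\iota\circ\rho_2)|_{\Sp^n}$
represents $\iota_1+\iota_2$. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{meta}]
For $m\le3n-3$, Hilton's theorem \cite[Chapter~XI]{W} gives
$$
(\iota_1+\iota_2)\circ f=\iota_1\circ f+\iota_2\circ f+[\iota_1,\iota_2]\circ h(f),
\qquad h(f)\in\pi_m(\Sp^{2n-1}).
$$
The first two terms vanish in $K(\Z,n)\vee K(\Z,n)$, because $m>n$. If $m<2n-1$, then
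$h(f)=0$. If $m=2n-1$, then $h(f)$ is the Hopf invariant up to sign, and the Whitehead
product $[\iota_1,\iota_2]$ has infinite order: it is the generator of $\pi_{2n-1}$ of the
fiber $\Sigma K(\Z,n-1)\wedge K(\Z,n-1)$ in Ganea's theorem. If $2n\le m\le3n-3$, then by
the Freudenthal theorem $h(f)=\Sigma^n\beta$ for some $\beta\in\pi_{m-n}(\Sp^{n-1})$.
Naturality of the Whitehead product yields
$$
[\iota_1,\iota_2]\circ h(f)=\pm[\iota_1\circ\Sigma\beta,\iota_2]=0,
$$
since $\iota_1\circ\Sigma\beta\in\pi_{m-n+1}(K(\Z,n))=0$. Now apply Theorem~\ref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
Let $f:\Sp^m\to\Sp^n$ be Lipschitz. If $n\ge4$ and $f$ is null-homotopic in $\Sigma Q$,
then $\phi_*[f]=0$ by Proposition~\ref{susp} applied to a finite subcomplex of $Q$.

Conversely, let $F:\B^{m+1}\to\He_n$ be a Lipschitz extension of $\phi\circ f$. Put
$P=K(\Z,2)$ if $n=2$ and $P=P_n$ if $n\ge4$, and let $\iota:\Sp^n\to P$ be the inclusion.
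Take disjoint closed balls $A_1,A_2$ centered on $\phi(\Sp^n)$, and define $\cC$ and
$\cC_a$ as in the proof of Theorem~\ref{main1}. Let $\rho_a$ be given by
Proposition~\ref{link} with $U=\operatorname{int}A_a$ and $E=F(\cC^{(n+2)})$.

Now $\iota\circ\rho_a\circ F$ is defined on $\cC^{(n+2)}\cup\partial\B^{m+1}\cup\cC_a$.
Since $\pi_j(P)=0$ for $j\ge n+2$, it extends from this subcomplex to $\cC$. As before,
the two extensions show that $(\iota_1+\iota_2)\circ f$ is null-homotopic in $P\vee P$. By
Lemma~\ref{pinch}, $f$ is null-homotopic in $\Sigma\Omega P$. This space is homotopy
equivalent to $\Sp^2$ if $n=2$ and to $\Sigma Q$ if $n\ge4$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{pf2}

We first realize the mappings of types (I) and (II) in the Heisenberg group.

\begin{proposition}\label{block}
Let $\theta:\Sigma Y\to K$ be of type {\rm (I)} or {\rm (II)}. Then there are a polyhedron
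$Z\simeq\Sigma Y$, a Lipschitz mapping $g:Z\to\He_n$ and a closed ball $A\supset g(Z)$
with the following property. If $\cC$ is a polyhedron that contains a subdivision of $Z$
as a subcomplex, and $G:\cC\to\He_n$ is a Lipschitz extension of $g$, then there is a
continuous mapping $\vartheta:\cC\to K$ such that
\begin{enumerate}
\item $\vartheta$ equals the base point on the subcomplex $\cC_A$ of simplices that miss
$G^{-1}(A)$;
\item $\vartheta|_Z$ is homotopic to $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The property persists when $A$ is enlarged, so we need not check that $g(Z)\subset A$.
Take $A$ to be the closed unit ball centered at $0$.

For type (I) let $Z=\Sp^n$ and let $g$ be a bi-Lipschitz embedding into
$\operatorname{int}A$, for instance a dilated copy of \eqref{sphere}. Given $G$, apply
Proposition~\ref{link} with $U=\operatorname{int}A$ and $E=G(\cC^{(n+2)})$. The mapping
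$\theta\circ\rho\circ G$ extends from $\cC^{(n+2)}\cup\cC_A$ to $\cC$, and the extension
satisfies (1) and (2).

Now consider type (II). We begin with the construction of $g$. Let $k$ be large and put
$$
\lambda=\frac1{2k},\qquad N=(2k)^n+1,\qquad\text{so that}\qquad
\lambda^{-n}<N\le k^{n+1}.
$$
The ball $A$ contains at least $c\lambda^{-2n-2}$ disjoint closed balls of radius
$\lambda$. Choose $N+1$ of them and denote them by $A_0,s_1(A),\ldots,s_N(A)$, where the
$s_i$ are similarities of ratio $\lambda$. These similarities form a system of order $n+1$
on $\He_n$. For a word $w=i_1\ldots i_j$ write $s_w=s_{i_1}\circ\cdots\circ s_{i_j}$.

Let $\phi:\Sp^n\to\operatorname{int}A_0$ be a bi-Lipschitz embedding and let
$\eta:\Sp^{n+1}\to\Sp^n$ be a Lipschitz generator of $\pi_{n+1}(\Sp^n)=\Z_2$. There is
$\psi\in[\Sigma Y,L(\He_n)]$ that restricts to $\phi\circ\eta$ on $\Sp^{n+1}$. If $n=3$,
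this is clear, since $\Sigma Y=\Sp^{n+1}$. If $n\ge4$, the $(n-1)$-connected cover of $Q$
is $K(\Z_2,n)$. This gives a mapping of $Y$ into a finite subcomplex $Y'\subset Q$ whose
restriction to $\Sp^n$ represents the generator of $\pi_n(\Sp^{n-1})$. We obtain $\psi$ by
composing its suspension with the extension of $\phi$ to $\Sigma Y'$ provided by
Proposition~\ref{susp}.

All cells of $Y$ other than the base point have dimension at least $n$. Hence
Proposition~\ref{fixed}, with $Y_0$ a point, gives $u\in[\Sigma Y,L(\He_n)]$ such that
$u=\psi+Tu$. Choose a polyhedral pair $(Z,S)\simeq(\Sigma Y,\Sp^{n+1})$, with $S$ an
$(n+1)$-sphere, and represent $u$ by a Lipschitz mapping $g:Z\to\He_n$. For $\xi=g|_S$ we
have $[\xi]=[\phi\circ\eta]+T[\xi]$. Iterating, we get for every $l$
\begin{equation}\label{iter}
[\xi]=\sum_{|v|<l}[s_v\circ\phi\circ\eta]+\sum_{|v|=l}[s_v\circ\xi]
\quad\text{in }\pi^{\Lip}_{n+1}(\He_n).
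\end{equation}

Let $G:\cC\to\He_n$ be given. The $N^j$ balls $s_w(A_0)$, $|w|=j$, are at mutual distances
at least $c\lambda^j$, with $c>0$ independent of $j$. The set $G(\cC^{(n)})$ can be
covered by $O(\lambda^{-nj})$ sets of diameter less than $c\lambda^j$. Since
$N>\lambda^{-n}$, there is a word $w$ such that
\begin{equation}\label{miss}
s_w(A_0)\cap G(\cC^{(n)})=\emptyset .
\end{equation}
The ball $s_w(A_0)$ is disjoint from $s_v(A_0)$ for all words $v\ne w$. It is also
disjoint from the compact set $\bigcup_{|v|=|w|+1}s_v(A)$. For $|v|=l>|w|$ the image of
$s_v\circ\xi$ lies within distance $O(\lambda^l)$ of that set. Thus we can fix $l>|w|$ so
large that $s_w\circ\phi\circ\eta$ is the only mapping on the right-hand side of
\eqref{iter} whose image meets $s_w(A_0)$.

The relation \eqref{iter} is realized by a Lipschitz mapping $H$ of an
$(n+2)$-dimensional cube with holes. Apply Proposition~\ref{link} to the embedding
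$s_w\circ\phi$, with $U=\operatorname{int}s_w(A_0)$ and with $E$ the union of
$G(\cC^{(n+2)})$ and the image of $H$. Then $\rho\circ H$ is defined, and it shows that
\begin{equation}\label{eta}
[\rho\circ\xi]=[\rho\circ s_w\circ\phi\circ\eta]=[\eta]\ne0
\quad\text{in }\pi_{n+1}(\Sp^n).
\end{equation}

The mapping $\rho\circ G$ is defined on $\cC^{(n+2)}\cup\cC_A$, and by \eqref{miss} it
equals the base point on $\cC^{(n)}\cup\cC_A$. Assign to each $(n+1)$-simplex $\tau$ the
class of $\rho\circ G|_\tau$ in $\pi_{n+1}(\Sp^n)=\Z_2$. This cochain vanishes on $\cC_A$.
It is a cocycle, because $\rho\circ G$ is defined on the $(n+2)$-simplices. Its class in
$H^{n+1}(\cC,\cC_A;\Z_2)$ is represented by a mapping $\vartheta:\cC\to K(\Z_2,n+1)$ that
satisfies (1). By \eqref{eta} this class is nonzero on $S$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\theta_a:\Sigma Y_a\to K_a$, $a=1,\ldots,k$, be as in Proposition~\ref{alldeg}, and
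let $Z_a,g_a,A_a$ be given by Proposition~\ref{block}. After left translations we may
assume that the balls $A_a$ are pairwise disjoint. Fix $p\notin\bigcup A_a$. Join the
polyhedra $Z_a$ by edges to a new vertex to form a polyhedron
$Z\simeq\bigvee\Sigma Y_a$. Extend the mappings $g_a$ to a Lipschitz mapping
$g:Z\to\He_n$ that sends the new vertex to $p$. Choose a based simplicial mapping
$\gamma:\Sp^m\to Z$ such that
\begin{equation}\label{gamma}
\Big(\bigvee\theta_a\Big)\circ\gamma\ne0\quad\text{in }\pi_m\Big(\bigvee K_a\Big),
\end{equation}
and put $f=g\circ\gamma$.

We claim that $f$ is not Lipschitz homotopic to any mapping $f'$ whose image misses
$\bigcup A_a$. Otherwise there is a Lipschitz mapping $G$ on the simplicial mapping
cylinder $\cC$ of $\gamma$ that equals $g$ on $Z$ and $f'$ on the other end. Subdivide
$\cC$ so that each simplex meets at most one of the sets $G^{-1}(A_a)$, and let
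$\vartheta_a:\cC\to K_a$ be given by Proposition~\ref{block}. On each simplex all but at
most one of these mappings equal the base point, so they define a mapping
$$
\vartheta=(\vartheta_1,\ldots,\vartheta_k):\cC\to\bigvee K_a .
$$
Since $g(Z_a)\subset A_a$, the restriction $\vartheta|_{Z_a}$ takes values in $K_a$, where
it is homotopic to $\theta_a$. As the wedge is simply connected, $\vartheta|_Z$ is
homotopic to $\bigvee\theta_a$. On the other end of the cylinder $\vartheta$ is constant.
This contradicts \eqref{gamma} and proves the claim. In particular $[f]\ne0$.

To obtain uncountably many classes, regard $f$ as a mapping
$(I^m,\partial I^m)\to(\He_n,p)$. Let $B$ be a ball centered at $p$ that misses
$\bigcup A_a$. Let $s$ be a dilation with center $p$ and ratio at most $1/2$ such that
$s(f(I^m))\subset B$. For $\varepsilon=(\varepsilon_0,\varepsilon_1,\ldots)$ with
$\varepsilon_j\in\{0,1\}$, define $f_\varepsilon$ to be an affine reparametrization of
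$s^j\circ f$ on $[2^{-j-1},2^{-j}]\times I^{m-1}$ whenever $\varepsilon_j=1$, and to be $p$
elsewhere. Then $f_\varepsilon$ is Lipschitz, $s\circ f_\varepsilon$ takes values in $B$,
and
$$
[f_\varepsilon]=\varepsilon_0[f]+s_*[f_{(\varepsilon_1,\varepsilon_2,\ldots)}].
$$
Suppose that two different sequences give the same class. Since $s_*$ is an automorphism,
we can cancel their common initial terms and assume that they differ at the first place.
Then $[f]$ is a difference of two classes represented by mappings into $B$, which
contradicts the claim. Hence the classes $[f_\varepsilon]$ are pairwise distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} L. Ambrosio, B. Kirchheim, Rectifiable sets in metric and Banach spaces,
\emph{Math. Ann.} 318 (2000), 527--555.

\bibitem{BF} Z. M. Balogh, K. S. F\"assler, Rectifiability and Lipschitz extensions into
the Heisenberg group, \emph{Math. Z.} 263 (2009), 673--683.

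\bibitem{BM} M. G. Barratt, J. Milnor, An example of anomalous singular homology,
\emph{Proc. Amer. Math. Soc.} 13 (1962), 293--297.

\bibitem{DHLT} N. DeJarnette, P. Haj\l{}asz, A. Lukyanenko, J. T. Tyson, On the lack of
density of Lipschitz mappings in Sobolev spaces with Heisenberg target,
\emph{Conform. Geom. Dyn.} 18 (2014), 119--156.

\bibitem{Ga} T. Ganea, A generalization of the homology and homotopy suspension,
\emph{Comment. Math. Helv.} 39 (1965), 295--322.

\bibitem{GHP} P. Goldstein, P. Haj\l{}asz, P. Pankka, Topologically nontrivial
counterexamples to Sard's theorem, arXiv:1804.07658.

\bibitem{G} M. Gromov, Carnot-Carath\'eodory spaces seen from within, in:
\emph{Sub-Riemannian geometry}, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem{H} P. Haj\l{}asz, The $(n+1)$-Lipschitz homotopy group of the Heisenberg group
$\He^n$, \emph{Proc. Amer. Math. Soc.} 146 (2018), 1305--1308.

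\bibitem{HMS} P. Haj\l{}asz, J. Mirra, A. Schikorra, H\"older continuous mappings,
differential forms and the Heisenberg groups, arXiv:2503.11506.

\bibitem{HST} P. Haj\l{}asz, A. Schikorra, J. T. Tyson, Homotopy groups of spheres and
Lipschitz homotopy groups of Heisenberg groups, \emph{Geom. Funct. Anal.} 24 (2014),
245--268.

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{IMW} S. O. Ivanov, R. Mikhailov, J. Wu, On nontriviality of certain homotopy
groups of spheres, \emph{Homology Homotopy Appl.} 18 (2016), no.~2, 337--344.

\bibitem{K} R. Kaufman, A singular map of a cube onto a square,
\emph{J. Differential Geom.} 14 (1979), 593--594.

\bibitem{M} V. Magnani, Unrectifiability and rigidity in stratified groups,
\emph{Arch. Math.} 83 (2004), 568--576.

\bibitem{May} J. P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand,
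1967.

\bibitem{P} P. Pansu, M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des
espaces sym\'etriques de rang un, \emph{Ann. of Math.} 129 (1989), 1--60.

\bibitem{WY1} S. Wenger, R. Young, Lipschitz extensions into jet space Carnot groups,
\emph{Math. Res. Lett.} 17 (2010), 1137--1149.

\bibitem{WY2} S. Wenger, R. Young, Lipschitz homotopy groups of the Heisenberg groups,
\emph{Geom. Funct. Anal.} 24 (2014), 387--402.

\bibitem{W} G. W. Whitehead, \emph{Elements of homotopy theory}, Springer, 1978.

\end{thebibliography}

\end{document}
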